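\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\chor}{\operatorname{chor}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}

\title{On the Chromatic Number of Graphs of\\ Bounded Chordality and Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as (1987) asked whether intersections of two chordal graphs are $\chi$-bounded.
Burling graphs show that they are not, which leaves the problem of how fast the chromatic number can grow.
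We solve this problem, up to a constant factor, for any fixed number $d\geq 2$ of chordal graphs: the largest chromatic number of a triangle-free $n$-vertex intersection of $d$ chordal graphs is $\Theta((\log n)^{d-1})$.
The lower bound is attained by graphs of any prescribed girth whose independence number is $O(n/(\log n)^{d-1})$.
We also obtain the order of magnitude for every other bound on the clique number.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A graph is \emph{chordal} if all its induced cycles are triangles.
Chordal graphs are perfect, and every graph is an intersection of chordal graphs.
The number of chordal graphs needed is therefore a natural notion of dimension.
Following McKee and Scheinerman~\cite{MS}, the \emph{chordality} $\chor(G)$ of a graph $G$ is the least $d\geq1$ such that $E(G)$ is the intersection of the edge sets of $d$ chordal graphs on $V(G)$.

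The chordal graphs are exactly the intersection graphs of subtrees of a tree~\cite{Gavril}.
Thus $\chor(G)\leq d$ if and only if there are trees $T_1,\dots,T_d$ such that:
\begin{itemize}
  \item each vertex $v$ is assigned a non-empty subtree $S_i(v)$ of each tree $T_i$, and
  \item distinct vertices $u,v$ are adjacent exactly when $S_i(u)$ meets $S_i(v)$ for every $i$.
\end{itemize}
When all the trees are paths, these are the intersection graphs of axis-parallel boxes in $\mathbb R^d$.

We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, the clique number and the largest size of a stable set, and $\log$ for the binary logarithm.
Gy\'arf\'as~\cite[Problem~5.7]{Gyarfas} asked whether $\chi$ is bounded by a function of $\omega$ on graphs of chordality two, and in particular on intersections of a chordal graph and an interval graph.
Dujmovi\'c, Joret, Morin, Norin, and Wood~\cite{DJMNW} raised the first question again in terms of orthogonal tree-decompositions.
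Both answers are negative: by a theorem of Felsner, Joret, Micek, Trotter, and Wiechert~\cite{FJMTW}, the triangle-free graphs of Burling~\cite{Burling} are counterexamples (see Chaniotis, Miraftab, and Spirkl~\cite{CMS}).

However, Burling's graphs on $n$ vertices need only $\Theta(\log\log n)$ colors, while the standard divide-and-conquer coloring uses $O((\log n)^{d-1})$ colors on triangle-free graphs of chordality $d$.
So the quantitative form of Gy\'arf\'as's problem remains.

\begin{question}\label{que:main}
For fixed $d\geq2$, how large can the chromatic number of a triangle-free $n$-vertex graph of chordality at most $d$ be? How large can it be if all short cycles are excluded?
\end{question}

There has been recent progress on both parts.
Tomon~\cite{Tomon26} constructed triangle-free intersection graphs of $n$ boxes with chromatic number $\Omega(\log n/\log\log n)$ in $\mathbb R^3$, and $(\log n)^{j-o(1)}$ in $\mathbb R^{6j-3}$.
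This places the exponent of $\log n$ in Question~\ref{que:main} between about $d/6$ and $d-1$.
Davies and Petyt~\cite{DP} used a sparse Hales--Jewett theorem to find intersections of a chordal graph and an interval graph with arbitrarily large girth and chromatic number.

We show that the exponent is $d-1$, with no lower-order loss, and that the girth affects only the constant factor.
(Theorem~\ref{thm:explicit} is a more explicit version.)

\begin{theorem}\label{thm:main}
For all integers $d\geq2$ and $g\geq3$ there is a constant $C$ such that, for every $n\geq2$, some $n$-vertex graph $G$ with $\chor(G)\leq d$ and with no cycle of length at most $g$ satisfies
\[
  \alpha(G)\leq \frac{Cn}{(\log n)^{d-1}},
  \qquad\text{and hence}\qquad
  \chi(G)\geq\frac{(\log n)^{d-1}}{C}.
\]
\end{theorem}

Both bounds are optimal up to the value of $C$.
This follows from the divide-and-conquer argument mentioned above, which we include for completeness.

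\begin{proposition}\label{prop:upper}
Let $d,w\geq1$ and $\ell\geq0$ be integers.
If $\chor(G)\leq d$, $\omega(G)\leq w$ and $|V(G)|\leq 2^\ell w$, then $\chi(G)\leq w(\ell+1)^{d-1}$.
\end{proposition}

\begin{proof}
We use induction on $d+\ell$.
The case $\ell=0$ is trivial, and the case $d=1$ holds because chordal graphs are perfect.
Otherwise, place a unit weight on one node of each subtree $S_d(v)$, and let $t$ be a node such that no component of $T_d-t$ carries more than half of the weight.
Let $X=\{v: t\in S_d(v)\}$.
Then $\chor(G[X])\leq d-1$, and each component of $G-X$ has at most $2^{\ell-1}w$ vertices.
So $\chi(G)\leq w(\ell+1)^{d-2}+w\ell^{d-1}\leq w(\ell+1)^{d-1}$.
\end{proof}

Together, the two results settle the problem for every clique number.

\begin{corollary}\label{cor:all}
Fix $d\geq 2$.
For all $2\leq w\leq n$, the largest chromatic number of an $n$-vertex graph $G$ with $\chor(G)\leq d$ and $\omega(G)\leq w$ is
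\[
  \Theta\bigl(w\,(\log(2n/w))^{d-1}\bigr).
\]
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}.
For the lower bound, let $p=\lfloor w/2\rfloor$ and take a triangle-free graph on $n'=\lfloor n/p\rfloor\geq\lfloor 2n/w\rfloor$ vertices from Theorem~\ref{thm:main}.
Replace each vertex by a clique of $p$ vertices with the same subtrees.
The clique number is now at most $w$ and the independence number is unchanged, so at least $p(\log n')^{d-1}/C$ colors are needed.
Finally, add isolated vertices.
\end{proof}

Our proof of Theorem~\ref{thm:main} uses branching in all $d$ trees.
If only triangles are excluded, a separate explicit construction attains the order $\log n$ in the smaller of Gy\'arf\'as's two classes as well.

\begin{proposition}\label{prop:interval}
For every $k\geq1$, there is a triangle-free intersection of a chordal graph and an interval graph that has $k3^k$ vertices and independence number at most $2\cdot3^k$.
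\end{proposition}

The proof of Theorem~\ref{thm:main} starts from the $q$-adic boxes of a fixed volume, which come in about $(\log n)^{d-1}$ shapes.
Tomon~\cite{Tomon23} used boxes of this kind in lower bounds for piercing and coloring, with unbounded clique number.
(For piercing products of subtrees, see Rao, Eom, and Kim~\cite{REK}.)
We place a sparse random graph on such boxes and apply the deletion method of Erd\H{o}s~\cite{Erdos}.
Stable sets are controlled by containers, an idea of Kleitman and Winston~\cite{KW} that is also used for geometric graphs in~\cite{Tomon26}.
The main new point is that each vertex looks for its neighbors near \emph{two} independent points of its box.
This allows us to build the containers one scale at a time with summable errors.

Section~\ref{sec:construction} defines the random graph and shows that deleting few vertices gives large girth and chordality at most $d$.
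Section~\ref{sec:solution} bounds the stable sets and completes the proofs.

\section{Random graphs on cells}
\label{sec:construction}

Fix $d\geq2$ and $g$, where we may assume $g\geq4$.
Let
\[
  r=24d,\qquad h=48d^2+6g,\qquad \lambda=h-dr=24d^2+6g .
\]
Let $q$ be an integer that is sufficiently large in terms of $d$ and $g$, and let $k$ be any positive integer.
In this section and the next, $o(\cdot)$ refers to $q\to\infty$ with $d$ and $g$ fixed, \emph{uniformly in $k$}.
Put $N=q^{hk}$ and $M=(h+r)k$.

A \emph{type} is a vector $a=(a_1,\dots,a_d)$ of non-negative multiples of $h$ with sum $hk$.
The set $\A$ of types has size $\binom{k+d-1}{d-1}$.
The \emph{distance} between two types is
\[
  \delta(a,b)=\frac1{2h}\sum_i|a_i-b_i|=\frac1h\sum_{i:\,a_i>b_i}(a_i-b_i).
\]
This is a metric with values in $\{0,\dots,k\}$, and $|a_i-b_i|\leq h\delta(a,b)$ for all $i$.
So for an integer $t\geq1$, the number of types within distance $t$ of a given type is at most
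\begin{equation}\label{eq:ball}
  (2t+1)^d\leq\min\{(3t)^d,\,3^{dt}\}.
\end{equation}

Let $\Omega$ be the group $(\mathbb Z_q^M)^d$, with the uniform probability measure $\mu$.
We view a \emph{point} of $\Omega$ as a list of $d$ words of length $M$.
For $c\in\{0,\dots,M\}^d$, a \emph{$c$-cell} is a subset of $\Omega$ obtained by prescribing the first $c_i$ letters of the $i$-th word, for every $i$.
The $c$-cells are the cosets of a subgroup of $\Omega$.
If $a$ is a type, then each $a$-cell has measure $1/N$.
For distinct types $a,b$, define vectors $a\wedge b$ and $c(a,b)$ by
\[
  (a\wedge b)_i=\min\{a_i,b_i\},\qquad c(a,b)_i=\min\{a_i,b_i\}+r\delta(a,b).
\]
The entries of $a\wedge b$ sum to $hk-h\delta(a,b)$.
Hence every $c(a,b)$-cell $F$ has measure
\begin{equation}\label{eq:measure}
  \mu(F)=q^{\lambda\delta(a,b)}/N .
\end{equation}

The random graph $R$ has $N/q$ vertices of each type, and so $n_0=|\A|N/q$ vertices in total.
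For vertices $u,v$, we write $\delta(u,v)$ for the distance between their types.
The edges are determined by the following independent choices.
\begin{itemize}
  \item Each vertex of type $a$ chooses a uniformly random $a$-cell, and then two independent uniformly random points of this cell. We call them the \emph{points of} the vertex.
  \item Each pair $u,v$ of vertices of distinct types $a,b$ tosses a coin with success probability $q^{(2-\lambda)\delta(a,b)}$.
  The pair is an edge if the coin succeeds and some $c(a,b)$-cell contains both a point of $u$ and a point of $v$.
\end{itemize}
Vertices of the same type are non-adjacent.
Note that each point of a vertex is uniformly distributed in $\Omega$.

The next lemma lets us count small subgraphs of $R$ by adding one vertex at a time.

\begin{lemma}\label{lem:extend}
Let $v\in U\subseteq V(R)$ and let $s\geq0$ be real.
Condition on the points of the vertices in $U$ and on the coins of the pairs in $U$.
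Then the expected number of neighbors $z\notin U$ of $v$ with $\delta(v,z)\leq s$ is at most $q^{3s}-1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:measure}, a type at distance $t\geq 1$ from the type of $v$ contributes at most
\[
  \frac Nq\cdot\frac{4q^{\lambda t}}{N}\cdot q^{(2-\lambda)t}\leq q^{2t}.
\]
By~\eqref{eq:ball}, the total is at most $\sum_{1\leq t\leq s}(3^dq^2)^t$, which is at most $q^{3s}-1$ when $q\geq2\cdot3^d$.
\end{proof}

\begin{lemma}\label{lem:cycles}
The expected number of cycles of length at most $g$ in $R$ is $o(n_0)$.
\end{lemma}

\begin{proof}
Write such a cycle as $v_1\dots v_\ell$, where $t=\delta(v_\ell,v_1)$ is the largest value of $\delta$ on its edges.
Given $\ell$ and $t$, Lemma~\ref{lem:extend} bounds the expected number of choices for the path $v_1\dots v_\ell$ by $n_0q^{3t(\ell-1)}$.
The coin of the pair $v_\ell,v_1$ is independent of the presence of this path.
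So the expectation is at most $gn_0\sum_{t\geq1}q^{(3g-1-\lambda)t}=o(n_0)$.
\end{proof}

We now assign subtrees to the vertices.
Let $T$ be the rooted tree of all words over $\mathbb Z_q$ of length at most $M$, in which the ancestors of a word are its prefixes.
If $v$ has type $a$, let $\tp_i(v)$ consist of the first $a_i$ letters of the $i$-th word of a point of $v$; both points give the same result.
Let $S_i(v)$ be the subtree of $T$ formed by $\tp_i(v)$ and the paths from $\tp_i(v)$ to $\tp_i(z)$, for all neighbors $z$ of $v$ such that $\tp_i(v)$ is a prefix of $\tp_i(z)$.

If $uv$ is an edge, then one of $\tp_i(u)$ and $\tp_i(v)$ is a prefix of the other, and the longer word lies in both $S_i(u)$ and $S_i(v)$.
So the only obstacle to a representation of $R$ is a \emph{false pair}: two distinct non-adjacent vertices $u,v$ such that $S_i(u)$ meets $S_i(v)$ for every $i$.

\begin{lemma}\label{lem:false}
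The expected number of false pairs with at most one common neighbor is $o(n_0)$.
\end{lemma}

\begin{proof}
If $S_i(u)$ meets $S_i(v)$ and $\tp_i(v)$ is at least as long as $\tp_i(u)$, then $\tp_i(v)\in S_i(u)$.
In particular, a false pair of vertices of the same type must have chosen the same cell.
The expected number of such pairs is at most $n_0/q$.

Now let $u,v$ be a false pair with distinct types $a,b$ and at most one common neighbor.
Put $s=h\delta(a,b)/r$ and $m_i=\max\{a_i,b_i\}$.
Let $(u_i,v_i)=(u,v)$ if $a_i\leq b_i$, and $(u_i,v_i)=(v,u)$ otherwise.
We claim that for each $i$ there is a vertex $z_i$ such that:
\begin{enumerate}
  \item[(W1)] either $z_i=u_i$, or $z_i$ is a neighbor of $u_i$ with $\delta(u_i,z_i)\leq s$ whose type has $i$-th entry at least $m_i$;
  \item[(W2)] $\tp_i(v_i)$ is a prefix of the $i$-th word of a point of $z_i$.
\end{enumerate}
Indeed, $\tp_i(v_i)\in S_i(u_i)$, so $\tp_i(v_i)$ is a prefix of $\tp_i(z)$ for some $z$ that is equal or adjacent to $u_i$.
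If $\delta(u_i,z)\leq s$, take $z_i=z$.
Otherwise, the $i$-th words of a point of $u_i$ and a point of $z$ share a prefix of length $\min\{a_i,b_i\}+r\delta(u_i,z)\geq\min\{a_i,b_i\}+h\delta(a,b)\geq m_i$, and we take $z_i=u_i$.

Let $A=\{u\}\cup\{z_i:u_i=u\}$ and $B=\{v\}\cup\{z_i:u_i=v\}$.
Then $u\notin B$, $v\notin A$ and $|A\cap B|\leq1$.
It suffices to bound the expected number of tuples $(u,v,z_1,\dots,z_d)$ with all these properties.
Fix a tuple that satisfies the conditions on types and on $A$ and $B$.
Let $\E$ be the event that the edges required by (W1) are present, and let $\F$ be the event that (W2) holds for all $i$.

\medskip\noindent\emph{Case 1: $A\cap B=\emptyset$.}
Adding a fixed $\tau\in\Omega$ to all points of all vertices in $B$ preserves both the probability distribution and the event $\E$.
For each $i$, exactly one of $z_i,v_i$ is moved.
Let $t=\delta(a,b)$.
Whatever the original points are, a uniformly random $\tau$ makes $\F$ hold with probability at most $\prod_i2q^{-m_i}=2^dq^{-ht}/N$.
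Averaging over $\tau$ gives
\[
  \Pr(\E\cap\F)\leq \Pr(\E)\cdot 2^dq^{-ht}/N .
\]
Given $u$ and $v$, choose $z_1,\dots,z_d$ in turn.
Each $z_i$ is $u_i$, or one of at most $d$ other vertices chosen earlier, or a new neighbor of $u_i$.
By Lemma~\ref{lem:extend}, the sum of $\Pr(\E)$ over these choices is at most
\begin{equation}\label{eq:witness}
  (d+q^{3s})^d\leq(2d)^dq^{3ds}=(2d)^dq^{h\delta(a,b)/8}.
\end{equation}
So this case contributes at most
\[
  n_0\sum_{t\geq1}3^{dt}\cdot\frac Nq\cdot(2d)^dq^{ht/8}\cdot\frac{2^dq^{-ht}}N=o(n_0).
\]

\medskip\noindent\emph{Case 2: $A\cap B=\{z\}$.}
Let $e$ be the type of $z$, and let $t=\max\{\delta(a,e),\delta(b,e)\}$.
We treat the tuples with $t=\delta(b,e)$; the others are handled by exchanging the roles of $A$ and $B$.
This time we take $\tau$ uniformly from the $c(b,e)$-cell containing $0$, and add it to all points of all vertices in $B\setminus\{z\}$.
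Each point of $v$ stays in its $c(b,e)$-cell, so the adjacency of $v$ and $z$ is unaffected, and $\E$ is again preserved.

Consider an index $i$ with $b_i>e_i$.
Then $z_i\neq z$ by (W1), so exactly one of $z_i,v_i$ is moved.
The letters of the $i$-th word of $\tau$ after position $e_i+rt$ are independent and uniform.
Hence (W2) holds for $i$ with probability at most $2q^{-(b_i-e_i-rt)}$; this bound is trivial when $b_i\leq e_i+rt$.
The differences $b_i-e_i$ over these indices sum to $ht$, and therefore
\[
  \Pr(\E\cap\F)\leq\Pr(\E)\cdot2^dq^{-(h-dr)t}=\Pr(\E)\cdot2^dq^{-\lambda t}.
\]
To sum $\Pr(\E)$, choose $z$, then its neighbors $u$ and $v$, and then $z_1,\dots,z_d$.
By Lemma~\ref{lem:extend}, the choice of $u$ and $v$ contributes a factor of at most $q^{6t}$.
The remaining choices are bounded as in~\eqref{eq:witness}, with $\delta(a,b)\leq2t$.
So this case contributes at most
\[
  2n_0\sum_{t\geq1}(4d)^dq^{(6+h/4-\lambda)t},
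\]
which is $o(n_0)$ since $6+h/4-\lambda\leq 6-12d^2<0$.
\end{proof}

\section{Answer to Question~\ref{que:main}}
\label{sec:solution}

We shall prove that, after a few more deletions, every stable set of $R$ has at most $5N$ vertices, however many types there are.

Fix a linear order $\prec$ on $\A$.
A \emph{contest} is a triple $(a,b,F)$, where $a\prec b$ are types and $F$ is a $c(a,b)$-cell.
Let $V_a(F)$ be the set of vertices of type $a$ with at least one point in $F$, and define $V_b(F)$ likewise.
With $t=\delta(a,b)$, the contest is \emph{bad} if there are sets $X\subseteq V_a(F)$ and $Y\subseteq V_b(F)$, each of size
\[
  q^{(\lambda-1)t}=Nq^{-t}\mu(F),
\]
with no edge between them.
In that case we also call all vertices of $V_a(F)\cup V_b(F)$ \emph{bad}.

\begin{lemma}\label{lem:bad}
The expected number of bad vertices is $o(n_0)$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ and condition on its points.
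For each $t\geq1$ there are at most $2\cdot3^{dt}$ contests $(a,b,F)$ with $\delta(a,b)=t$ and $v\in V_a(F)\cup V_b(F)$.
Consider one of them.
The expected size of $V_a(F)\cup V_b(F)$ is at most $1+4q^{\lambda t-1}\leq q^{\lambda t}$.
So this size exceeds $q^{(\lambda+1)t}$ with probability at most $q^{-t}$.

Now condition on all points, and suppose that the size is at most $q^{(\lambda+1)t}$.
The pairs in $V_a(F)\times V_b(F)$ are edges independently, each with probability $q^{(2-\lambda)t}$.
Writing $x=q^{(\lambda-1)t}$, the contest is bad with probability at most
\[
  q^{2(\lambda+1)tx}\exp\bigl(-q^{(2-\lambda)t}x^2\bigr)
  =\exp\Bigl(x\bigl(2(\lambda+1)\ln(q^t)-q^t\bigr)\Bigr)\leq q^{-t},
\]
as $q$ is large.
Thus $v$ is bad with probability at most $\sum_{t\geq1}4\cdot3^{dt}q^{-t}=o(1)$.
\end{proof}

A stable set without bad vertices must nearly avoid one side of every contest.
Accordingly, a \emph{ruling} is a choice, for each contest $(a,b,F)$, of one of $a,b$ as its \emph{loser}.
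There are too many rulings for a union bound.
The following deterministic lemma shows that it is enough to inspect $N$ contests, chosen adaptively.
Let $\pi_a$ be the distribution on $\Omega^2$ of the pair of points of a vertex of type $a$.

\begin{lemma}\label{lem:containers}
To every ruling one can assign a set $\Q$ of contests and sets $C_a\subseteq\Omega^2$, for $a\in\A$, such that:
\begin{enumerate}
  \item $\sum_{(a,b,F)\in\Q}q^{-\delta(a,b)}\mu(F)\leq1$;
  \item $\sum_{a\in\A}\pi_a(C_a)\leq4$;
  \item if $x,y$ lie in the same $a$-cell and $(x,y)\notin C_a$, then $x$ or $y$ lies in the cell of a contest in $\Q$ whose loser is $a$.
\end{enumerate}
Moreover, at most $2^N$ different families $(C_a)_{a\in\A}$ arise over all rulings.
\end{lemma}

\begin{proof}
Let $P_t=(3t)^d$ and $\varepsilon_t=q^{-t/4}$.
Since $q$ is large, $\sum_{t\geq1}P_t^2\varepsilon_t\leq1$.
The \emph{density} of a set $W$ in a cell $D$ is $\mu(W\cap D)/\mu(D)$.

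We construct sets $\Omega=W_a^k\supseteq W_a^{k-1}\supseteq\dots\supseteq W_a^0$ for all types $a$, so that
\begin{equation}\label{eq:invariant}
  W_a^t\cap W_b^t=\emptyset\qquad\text{whenever }\delta(a,b)>t.
\end{equation}
This is vacuous for $t=k$.
At the start, $\Q$ and all sets $C_a$ are empty.
Suppose that the sets $W_a^t$ are given for some $t\geq1$, and write $P=P_t$ and $\varepsilon=\varepsilon_t$.
By~\eqref{eq:ball} and~\eqref{eq:invariant}, each point lies in at most $P$ of these sets, so $\sum_a\mu(W_a^t)\leq P$.
Round $t$ consists of three steps.

\medskip\noindent\emph{Step 1.}
Let $Z_a$ be the union of the $a$-cells in which $W_a^t$ has density at least $\varepsilon$.
Then
\begin{equation}\label{eq:Z}
  \sum_a\mu(Z_a)\leq P/\varepsilon .
\end{equation}
Add to $C_a$ all pairs with both points in $W_a^t\setminus Z_a$.
Under $\pi_a$, if the first point lies in this set, then the second does so with probability less than $\varepsilon$.
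(This is the reason for using two points.)
So $\sum_a\pi_a(C_a)$ grows by at most $P\varepsilon$.

\medskip\noindent\emph{Step 2.}
Consider each pair $a\prec b$ with $\delta(a,b)=t$.
Call an $(a\wedge b)$-cell \emph{heavy} for this pair if $Z_a$ has density at least $\varepsilon^2$ in it, and \emph{light} otherwise.
Let $L_{ab}$ be the part of $Z_a\cap Z_b$ that lies in light cells.
Inside an $(a\wedge b)$-cell, membership in $Z_a$ and membership in $Z_b$ depend on disjoint sets of letters, so they are independent.
It follows that $\mu(L_{ab})\leq\varepsilon^2\mu(Z_b)$.
Add to $C_b$ all pairs with at least one point in $L_{ab}$.
Each type belongs to at most $P$ of the pairs of types considered.
So by~\eqref{eq:Z}, this step increases $\sum_a\pi_a(C_a)$ by at most $2\varepsilon^2\cdot P\cdot P/\varepsilon=2P^2\varepsilon$.

\medskip\noindent\emph{Step 3.}
For the same pairs $a\prec b$, add to $\Q$ every contest $(a,b,F)$ such that $F$ is contained in a heavy cell.
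The heavy cells for this pair have total measure at most $\mu(Z_a)/\varepsilon^2$.
By~\eqref{eq:Z}, the sum in the first statement grows by at most $q^{-t}P^2/\varepsilon^3=P^2\varepsilon$.

\medskip
Now obtain $W_a^{t-1}$ from $W_a^t\cap Z_a$ by removing the sets $L_{a'a}$ of this round, and the cells of the contests added in this round whose loser is $a$.
To check~\eqref{eq:invariant}, let $a\prec b$ be at distance $t$ and let $x\in Z_a\cap Z_b$.
If $x$ lies in a light cell, then $x\in L_{ab}$, so $x\notin W_b^{t-1}$.
Otherwise $x$ lies in the cell of a contest $(a,b,F)\in\Q$, and it is removed from the set of the loser.
Hence $W_a^{t-1}\cap W_b^{t-1}=\emptyset$.

After round $1$, add $W_a^0\times W_a^0$ to $C_a$ for each $a$.
The sets $W_a^0$ are pairwise disjoint, so this increases $\sum_a\pi_a(C_a)$ by at most $1$.
Summing over the rounds proves the first two statements.

For the third, let $x,y$ lie in the same $a$-cell with $(x,y)\notin C_a$.
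They do not both lie in $W_a^0$.
So there is a round $t$ such that both lie in $W_a^t$ but one of them, say $x$, is not in $W_a^{t-1}$.
In that round $Z_a$ contains both points or neither, and by Step~1 it contains both.
By Step~2, $x$ lies in no set $L_{a'a}$.
So $x$ was removed with the cell of a contest in $\Q$ whose loser is $a$.

Finally, each term of the sum in the first statement is at least $1/N$ by~\eqref{eq:measure}, so $|\Q|\leq N$.
The procedure reads the ruling only on $\Q$, and the contests that it reads in a round are determined by the earlier answers.
It is thus a binary decision tree of depth at most $N$, and has at most $2^N$ outcomes.
\end{proof}

The families in Lemma~\ref{lem:containers} do not depend on $R$, so we can take a union bound over them.

\begin{lemma}\label{lem:stable}
With probability greater than $1/2$, every stable set of $R$ that contains no bad vertex has size at most $5N$.
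\end{lemma}

\begin{proof}
Fix a family $(C_a)_{a\in\A}$ from Lemma~\ref{lem:containers}.
Say that it \emph{captures} a vertex of type $a$ if the pair of points of this vertex lies in $C_a$.
The number $X$ of captured vertices is a sum of independent indicator variables, and $\mathbb E X\leq4N/q\leq N$.
Hence $\mathbb E\,2^X\leq \mathrm e^{N}$ and $\Pr(X\geq4N)\leq(\mathrm e/16)^N$.
So with probability at least $1-(\mathrm e/8)^N>1/2$, none of the families captures more than $4N$ vertices.

Assume this, and let $I$ be a stable set with no bad vertex.
For each contest $(a,b,F)$, one of $I\cap V_a(F)$ and $I\cap V_b(F)$ has fewer than $Nq^{-\delta(a,b)}\mu(F)$ vertices.
This holds by definition if the contest is not bad, and both sets are empty if it is bad.
Declare the type of such a set to be the loser, and apply Lemma~\ref{lem:containers} to this ruling.
By its third statement, each vertex of $I$ is captured or is on the losing side of a contest in $\Q$.
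Therefore
\[
  |I|\leq4N+\sum_{(a,b,F)\in\Q}Nq^{-\delta(a,b)}\mu(F)\leq5N. \qedhere
\]
\end{proof}

It remains to carry out the deletions.

\begin{theorem}\label{thm:explicit}
Let $d\geq2$, $g\geq4$ and $h=48d^2+6g$.
There is an integer $q$ such that, for every $k\geq1$, there is a non-empty graph $G_k$ with $\chor(G_k)\leq d$, with no cycle of length at most $g$, and with
\[
  |V(G_k)|\leq q^{(h+1)k}
  \qquad\text{and}\qquad
  \frac{|V(G_k)|}{\alpha(G_k)}\geq\frac1{10q}\binom{k+d-1}{d-1}.
\]
\end{theorem}

\begin{proof}
Delete from $R$ all bad vertices, all vertices on cycles of length at most $g$, and all vertices in false pairs.
A false pair with two common neighbors lies on a cycle of length $4\leq g$.
So by Lemmas~\ref{lem:cycles}, \ref{lem:false} and~\ref{lem:bad}, we can fix $q$, independently of $k$, such that the expected number of deleted vertices is at most $n_0/4$.
With probability at least $1/2$, at most $n_0/2$ vertices are deleted.
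Choose an outcome in which this and the conclusion of Lemma~\ref{lem:stable} both hold, and let $G_k$ be the remaining induced subgraph.

This graph has no cycle of length at most $g$.
It contains no false pair, so the subtrees $S_i(v)$, as defined in $R$, show that $\chor(G_k)\leq d$.
Also, $\alpha(G_k)\leq5N$ and $|V(G_k)|\geq|\A|N/(2q)$.
Lastly, $|V(G_k)|\leq(k+1)^dN\leq q^{(h+1)k}$, since $q\geq2^d$.
\end{proof}

Taking disjoint copies gives graphs of every order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $g\geq4$.
By increasing $C$ and using edgeless graphs for small $n$, we may also assume that $n\geq q^{h+1}$.
Let $k$ be the largest integer with $q^{(h+1)k}\leq n$, so that $k\geq\log n/(2(h+1)\log q)$.
Take $\lceil n/|V(G_k)|\rceil\leq2n/|V(G_k)|$ disjoint copies of $G_k$, and delete vertices until $n$ remain.
Disjoint unions and induced subgraphs of chordal graphs are chordal, so the resulting graph $G$ has chordality at most $d$.
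It has no cycle of length at most $g$, and
\[
  \alpha(G)\leq\frac{20q\,(d-1)!\,n}{k^{d-1}}\leq\frac{Cn}{(\log n)^{d-1}}
\]
for a constant $C$ that depends only on $d$ and $g$.
\end{proof}

We finish with the explicit construction in which one of the two chordal graphs is an interval graph.

\begin{proof}[Proof of Proposition~\ref{prop:interval}]
The vertices are the pairs $(t,w)$ with $1\leq t\leq k$ and $w\in\{0,1,2\}^k$.
For $s<t$, join $(s,y)$ to $(t,w)$ if $y$ and $w$ differ exactly in the positions $j$ with $s<j<t$.
(Tomon's graph in $\mathbb R^3$~\cite{Tomon26} also has a word and a position at each vertex, but its edge rule is different and its alphabet grows with $k$.)
A triangle would have three distinct first coordinates $t_1<t_2<t_3$.
In position $t_2$, the middle word would agree with both other words, while those two would differ.
So the graph is triangle-free.

Assign to $(t,w)$ the half-open ternary interval with leading digits $w_1,\dots,w_t$.
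Next, consider the tree of suffixes $(x_{j+1},\dots,x_k)$, for $0\leq j\leq k$, in which deleting the first letter gives the parent.
Assign to $(t,w)$ the subtree of all suffixes with $j\leq t$ that agree with $w$ in their positions $i\geq t$ and differ from $w$ in their positions $i<t$.
Its top node is $(w_{t+1},\dots,w_k)$.
Distinct vertices with the same $t$ have disjoint intervals or disjoint subtrees.
For $s<t$, the intervals of $(s,y)$ and $(t,w)$ meet exactly when $y$ and $w$ agree up to position $s$.
Their subtrees meet exactly when $y$ and $w$ agree from position $t$ on and differ in all positions strictly between $s$ and $t$.
This is the required representation.

Let $I$ be a stable set, and let $I_t=\{w:(t,w)\in I\}$.
For $0\leq t\leq k$, let $F_t$ be the set of words $w$ for which there is no $(s,y)\in I$ with $s\leq t$ such that $y$ and $w$ differ exactly in the positions $j$ with $s<j\leq t$.
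Then $|F_0|=3^k$, and $I_t\subseteq F_{t-1}$ because $I$ is stable.
Moreover, $w\in F_t$ if and only if $w\notin I_t$ and both words obtained by changing the $t$-th letter of $w$ lie in $F_{t-1}$.

Consider three words that differ only in position $t$, and suppose that $f$, $f'$ and $m$ of them lie in $F_{t-1}$, $F_t$ and $I_t$, respectively.
If $f=3$, then $f'=3-m$.
If $f=2$, then $f'\leq1$, and if $f\leq1$, then $f'=0$.
Since $m\leq f$, in each case $m\leq2(f-f')$.
Summing over the triples gives $|I_t|\leq2(|F_{t-1}|-|F_t|)$, and summing over $t$ gives $|I|\leq2\cdot3^k$.
\end{proof}

\end{document}
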